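\documentclass[10pt,a4paper,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Discrete spectrum on Lie groups]{Discrete spectrum of Schr\"odinger operators \\ on Lie groups: an elementary approach}
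\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E30, 35J10, 58J50}

\begin{document}

\begin{abstract}
Let $\Ls$ be the intrinsic sub-Laplacian of a noncompact connected Lie group, and let $V$ be locally integrable and bounded below. Bruno and Calzi showed that $\Ls+V$ has purely discrete spectrum exactly when the bottom of its Dirichlet, or Neumann, spectrum on a ball of fixed radius diverges as the centre goes to infinity. We give a short proof which uses only averages over balls and local doubling, and which compares the two bottoms linearly. We then derive short proofs of their criteria for polynomial and Muckenhoupt potentials.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give elementary proofs of the known criteria for the discreteness of the spectrum of
\[
H_V=\Ls+V,
\]
where $\Ls$ is the sub-Laplacian of a left-invariant sub-Riemannian structure on a noncompact connected Lie group $G$, and $V$ is locally integrable and bounded below.

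Criteria which test such an operator on sets of fixed size moving to infinity go back to Mol\v{c}anov~\cite{Mol} on $\R^d$, and were extended by Kondratiev and Shubin~\cite{KS} to Riemannian manifolds of bounded geometry. On $\R^d$, explicit conditions were found by Metafune and Pallara~\cite{MP} for polynomial potentials and by Dall'Ara~\cite{Dallara} for Muckenhoupt potentials. The theory on Lie groups is due to Bruno and Calzi~\cite{BC}. Nicola~\cite{Nicola} later showed that a doubling hypothesis in their result on Muckenhoupt potentials is automatically satisfied.

Let $\sigma_D(B)$ and $\sigma_N(B)$ be the bottoms of the Dirichlet and Neumann spectra of $H_V$ on a Carnot--Carath\'eodory ball $B$. The central result of~\cite{BC} for arbitrary potentials is the following, which is our Theorem~\ref{thm:main}: for each $r>0$,
\[
H_V \text{ has purely discrete spectrum}\iff \lim_{x\to\infty}\sigma_D(B(x,r))=\infty \iff \lim_{x\to\infty}\sigma_N(B(x,r))=\infty .
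\]
The difficulty is to pass from $\sigma_D$ to $\sigma_N$, since a function of bounded energy might concentrate near the boundary of the ball, and this boundary may be singular. The proof in~\cite{BC}, the only one we know, excludes concentration by contradiction. It relies on the Poincar\'e inequality on balls and on the Sobolev--Poincar\'e and Rellich theorems of Haj\l asz and Koskela~\cite{HK}. Other steps use fractional Sobolev spaces on $G$, their embeddings, the interpolation of compact operators, and a covering lemma.

We use none of these. Our one analytic tool is the fundamental theorem of calculus along a horizontal curve (Lemma~\ref{lem:transl}). Applied at one scale, it gives local compactness. Summed over dyadic scales, it bounds the mass near the boundary of a ball (Lemma~\ref{lem:layer}). The latter estimate is quantitative, and for $V\geq1$ it yields
\[
\sigma_N(B(x,r))\leq\sigma_D(B(x,r))\leq C\big(\sigma_N(B(x,r))+r^{-2}\big),
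\]
with $C$ independent of $x$, $r$ and $V$. It also has the quadratic rate whose validity in the sub-Riemannian case was left open in~\cite{BC}.

The other two theorems of~\cite{BC} then follow quickly.
\begin{itemize}
\item For polynomial potentials (Theorem~\ref{thm:pol}), discreteness amounts to the compactness of the group of left translations which fix the polynomial. One induction treats exponential and non-exponential groups together.
\item For local $A_\infty$ potentials (Theorem~\ref{thm:muck}), discreteness amounts to the divergence of $\int_{B(x,r)}V$. We obtain Nicola's form of this result from the definition of the class, without any theory of weights.
\end{itemize}

Several of the ideas are borrowed. Lemma~\ref{lem:transl} is the argument of Varopoulos~\cite{Var} for the Poincar\'e inequality on groups. Chains of balls running towards the centre are a standard device in proofs of Poincar\'e inequalities~\cite{Jerison,HK}; the preprint~\cite{LY} also integrates a pointwise chain estimate by Minkowski's inequality for that purpose. The plan of combining a boundary estimate with a cutoff is that of~\cite{KS}, and is followed in~\cite{BC}. Proposition~\ref{prop:thick} is a form of the Fefferman--Phong argument, cf.~\cite{Fefferman,Dallara,BC}, and Lemma~\ref{lem:orbit} is a real version of the Kostant--Rosenlicht theorem on unipotent orbits~\cite{Rosenlicht}. All of these are proved below, and no result of~\cite{BC} is used.

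\smallskip

Section~\ref{sec:setting} fixes the notation, and Section~\ref{sec:compact} reduces discreteness to a uniform decay at infinity. The main theorem is proved in Section~\ref{sec:general}. Sections~\ref{sec:pol} and~\ref{sec:muck} contain the applications to polynomials and to Muckenhoupt weights.

\section{The group and the operator}\label{sec:setting}

\subsection{Balls and averages}
Let $G$ be a noncompact connected Lie group with identity $e$, left Haar measure $\mu$, and Lie algebra $\gf$ of left-invariant vector fields. Fix a subspace $\Hc$ which generates $\gf$, an inner product on $\Hc$, and an orthonormal basis $X_1,\dots,X_\nu$ of $\Hc$. Write $\nabla f=(X_1f,\dots,X_\nu f)$. An absolutely continuous curve is horizontal if it is almost everywhere tangent to the left-invariant distribution defined by $\Hc$, and $d(x,y)$ is the infimum of the lengths of the horizontal curves from $x$ to $y$. We set
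\[
|x|=d(e,x),\qquad B_s=B(e,s),\qquad v(s)=\mu(B_s),
\]
where balls are open. Two classical facts are needed.
\begin{itemize}
\item The distance $d$ is finite and left invariant, it induces the topology of $G$, and its balls are relatively compact~\cite{ABB}. In particular, $B(x,s)=xB_s$ has measure $v(s)$.
\item There is a constant $C$ such that $v(2s)\leq Cv(s)$ for $0<s\leq 2$~\cite{NSW}.
\end{itemize}
From now on $C$ denotes a constant, not always the same, which depends only on $G$ and its sub-Riemannian structure. Norms and integrals are taken with respect to $\mu$, and $\fint$ denotes a mean value.

Define $A_sg(y)=\fint_{B(y,s)}g\,\dd\mu$. The kernel $v(s)^{-1}\one_{\{d(y,z)<s\}}$ of $A_s$ is symmetric, so that
\begin{equation}\label{eq:mass}
\int_G A_sg\,\dd\mu=\int_G g\,\dd\mu\qquad (g\geq0,\ s>0).
\end{equation}

\subsection{Mollifiers and cutoffs}
For $\eps>0$ choose $\eta_\eps\in C_c^\infty(B_\eps)$, non-negative and with integral $1$. For $f\in L^1_\loc$, the function
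\[
\eta_\eps*f(y)=\int_G\eta_\eps(z)f(z^{-1}y)\,\dd\mu(z)
\]
is smooth. Since it is an average of left translates of $f$, mollification commutes with $\nabla$ and does not increase Lipschitz constants. Also, $\eta_\eps*f\to f$ in $L^2$ as $\eps\to0$ if $f\in L^2$.

Given $x\in G$ and $0<s<r$, there is $\chi\in C_c^\infty(B(x,r))$ with
\begin{equation}\label{eq:cutoff}
0\leq\chi\leq1,\qquad \chi=1\text{ on }B(x,r-s),\qquad |\nabla\chi|\leq 3/s .
\end{equation}
For $x=e$, take the function of $|y|$ which is $1$ up to $r-2s/3$, is $0$ from $r-s/3$ on, and is affine in between, and mollify it with $\eps=s/4$. For general $x$, translate.

\subsection{The Schr\"odinger operator}
Let $V\in L^1_\loc$ be bounded below. Adding a constant to $V$ does not affect discreteness, and we assume throughout that $V\geq1$. The operator $H_V$ is the self-adjoint operator on $L^2$ associated with the closed form
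\[
Q(f)=\int_G\big(|\nabla f|^2+V|f|^2\big)\,\dd\mu,\qquad \Dom(Q)=\{f\in L^2\colon |\nabla f|\in L^2,\ \sqrt V f\in L^2\},
\]
where derivatives are distributional. It acts as $\Ls+V$, with $\Ls=\nabla^*\nabla$.

The usual three steps show that $C_c^\infty$ is dense in $\Dom(Q)$ for the norm $Q^{1/2}$. It suffices to approximate a real $f$. Multiplying by the cutoffs~\eqref{eq:cutoff} with $x=e$ and $r=2s\to\infty$, we may suppose that $f$ has compact support. Replacing $f$ by $k\arctan(f/k)$, $k\to\infty$, we may suppose that it is also bounded. In both steps the convergence is dominated. Finally, $\eta_\eps*f\to f$ and $\nabla(\eta_\eps*f)\to\nabla f$ in $L^2$, and the functions $\eta_\eps*f$, $\eps\leq1$, are uniformly bounded and supported in a fixed compact set. As $V\in L^1_\loc$, it follows that $Q(\eta_\eps*f-f)\to0$.

By Rellich's criterion~\cite[Theorem XIII.64]{RS}, $H_V$ has purely discrete spectrum if and only if $\{f\in\Dom(Q)\colon Q(f)\leq1\}$ is relatively compact in $L^2$. By density, this means that
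\[
\Uc=\{f\in C_c^\infty\colon Q(f)\leq1\}
\]
is totally bounded in $L^2$.

\section{A compactness criterion}\label{sec:compact}

We begin with the estimate on which the rest of the paper is built. Note that $EB_s$ is the $s$-neighbourhood of a set $E$.

\begin{lemma}\label{lem:transl}
If $E\subseteq G$ is open, $0<s\leq1$ and $f\in C^\infty(G)$, then
\[
\int_E\fint_{B(y,s)}|f(z)-f(y)|^2\,\dd\mu(z)\,\dd\mu(y)\leq Cs^2\int_{EB_s}|\nabla f|^2\,\dd\mu .
\]
\end{lemma}

\begin{proof}
Fix $h\in B_s$ and a horizontal curve $\gamma\colon[0,1]\to B_s$ from $e$ to $h$ with speed at most $s$. Its left translates are horizontal and have the same speed, so
\[
|f(yh)-f(y)|^2\leq s^2\int_0^1|\nabla f(y\gamma(t))|^2\,\dd t .
\]
We have $E\gamma(t)\subseteq EB_s$. Moreover, right translation by $\gamma(t)$ multiplies $\mu$ by a value of the modular function, which is bounded above and below on $B_1$. Hence
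\[
\int_E|f(yh)-f(y)|^2\,\dd\mu(y)\leq Cs^2\int_{EB_s}|\nabla f|^2\,\dd\mu,
\]
and it remains to average over $h\in B_s$.
\end{proof}

To measure the mass of the elements of $\Uc$ at infinity, we introduce the non-increasing function
\[
\tau(R)=\sup_{f\in\Uc}\int_{G\setminus B_R}|f|^2\,\dd\mu,\qquad R>0 .
\]

\begin{proposition}\label{prop:tail}
The spectrum of $H_V$ is purely discrete if and only if $\tau(R)\to0$ as $R\to\infty$.
\end{proposition}

\begin{proof}
The tails of a totally bounded subset of $L^2$ tend to zero uniformly, which gives necessity. Conversely, for $R>0$ and $0<s\leq1$ let $T=\one_{B_R}A_s$. The square of the kernel of $T$ has integral $v(R)/v(s)$, so $T$ is Hilbert--Schmidt and $T\Uc$ is totally bounded. By Lemma~\ref{lem:transl} with $E=G$,
\[
\|f-Tf\|_2\leq\|\one_{G\setminus B_R}f\|_2+\|f-A_sf\|_2\leq\tau(R)^{1/2}+Cs\qquad(f\in\Uc).
\]
If $\tau(R)\to0$, the right-hand side can be made arbitrarily small, and $\Uc$ is totally bounded.
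\end{proof}

\section{Conditions for arbitrary potentials}\label{sec:general}

\subsection{The Dirichlet and Neumann problems on balls}
For a ball $B$, let $\sigma_D(B)$ and $\sigma_N(B)$ be the infima of
\[
\int_B\big(|\nabla f|^2+V|f|^2\big)\,\dd\mu\qquad\text{subject to}\qquad\int_B|f|^2\,\dd\mu=1,
\]
taken over $f\in C_c^\infty(B)$ and over $f\in C^\infty(G)$, respectively. The next lemma shows that a function needs a large gradient in order to concentrate near the boundary of $B$.

\begin{lemma}\label{lem:layer}
There is $C_0\geq1$, depending only on $G$ and its sub-Riemannian structure, such that
\begin{equation}\label{eq:layer}
\int_{B(x,r)}|f|^2\,\dd\mu\leq C_0\int_{B(x,r-s)}|f|^2\,\dd\mu+C_0s^2\int_{B(x,r)}|\nabla f|^2\,\dd\mu
\end{equation}
whenever $x\in G$, $r>0$, $0<2s\leq\min(1,r)$ and $f\in C^\infty(G)$.
\end{lemma}

\begin{proof}
By left invariance we may take $x=e$. Put
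\[
g=\one_{B_{r-s}}|f|^2,\qquad u=\one_{B_r}|\nabla f|^2,\qquad t_j=2^{1-j}s\quad(j\geq0).
\]
Fix $y\in B_r$. Let $\gamma$ travel from $y$ to $e$ at unit speed along a horizontal curve of length less than $r$, and then rest at $e$. For $0<t\leq r$ we have $|\gamma(t)|\leq r-t$ and $d(y,\gamma(t))\leq t$, whence
\begin{equation}\label{eq:cone}
B(\gamma(t),t)\subseteq B_r\cap B(y,2t).
\end{equation}
Let $m_j$ be the mean of $f$ on $D_j=B(\gamma(t_j),t_j/5)$. By continuity, $m_j\to f(y)$. Since $D_0\subseteq B_{r-s}\cap B(y,2t_0)$, Jensen's inequality and doubling give
\[
|m_0|^2\leq C\,A_{2t_0}g(y).
\]
A point of $D_j$ and a point of $D_{j+1}$ are at distance less than $(\frac15+\frac12+\frac1{10})t_j=\frac45t_j$, and $D_jB_{4t_j/5}\subseteq B(\gamma(t_j),t_j)$. Therefore Jensen's inequality, doubling, Lemma~\ref{lem:transl} and~\eqref{eq:cone} give
\begin{align*}
|m_{j+1}-m_j|^2&\leq C\fint_{D_j}\fint_{B(w,4t_j/5)}|f(z)-f(w)|^2\,\dd\mu(z)\,\dd\mu(w)\\
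&\leq\frac{Ct_j^2}{v(t_j/5)}\int_{B(\gamma(t_j),t_j)}|\nabla f|^2\,\dd\mu\leq Ct_j^2\,A_{2t_j}u(y).
\end{align*}
Summing the telescopic series, we obtain a bound in which $\gamma$ no longer appears:
\[
|f(y)|\leq C\big(A_{2t_0}g(y)\big)^{1/2}+C\sum_{j\geq0}t_j\big(A_{2t_j}u(y)\big)^{1/2}\qquad(y\in B_r).
\]
Now take norms in $L^2(B_r)$. By Minkowski's inequality,~\eqref{eq:mass} and $\sum_jt_j=4s$,
\[
\|f\|_{L^2(B_r)}\leq C\|g\|_1^{1/2}+Cs\|u\|_1^{1/2}.
\]
Squaring gives~\eqref{eq:layer}.
\end{proof}

\begin{proposition}\label{prop:compare}
For every ball $B=B(x,r)$,
\[
\sigma_N(B)\leq\sigma_D(B)\leq C\big(\sigma_N(B)+r^{-2}\big).
\]
\end{proposition}

\begin{proof}
The first inequality is clear. For the second, take $f\in C^\infty(G)$ with $\int_B|f|^2\,\dd\mu=1$, and set
\[
\lambda=\int_B\big(|\nabla f|^2+V|f|^2\big)\,\dd\mu\geq1,\qquad s=\tfrac12\min\big(r,(C_0\lambda)^{-1/2}\big).
\]
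Then Lemma~\ref{lem:layer} applies, and the last term in~\eqref{eq:layer} is at most $1/4$. With $\chi$ as in~\eqref{eq:cutoff}, we thus have
\[
\|\chi f\|_2^2\geq\int_{B(x,r-s)}|f|^2\,\dd\mu\geq\frac1{2C_0},\qquad Q(\chi f)\leq2\lambda+\frac{18}{s^2}\leq C(\lambda+r^{-2}).
\]
Since $\chi f\in C_c^\infty(B)$, we get $\sigma_D(B)\leq C(\lambda+r^{-2})$. Take the infimum over $f$.
\end{proof}

We can now prove the main theorem, which is~\cite[Theorem 4.5]{BC}.

\begin{theorem}\label{thm:main}
For each $r>0$, the following are equivalent:
\begin{enumerate}
\item[\textnormal{(1)}] $H_V$ has purely discrete spectrum;
\item[\textnormal{(2)}] $\sigma_D(B(x,r))\to\infty$ as $x\to\infty$;
\item[\textnormal{(3)}] $\sigma_N(B(x,r))\to\infty$ as $x\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $|x|>r$, the elements of $C_c^\infty(B(x,r))$ vanish on $B_{|x|-r}$, so that
\[
\sigma_D(B(x,r))^{-1}\leq\tau(|x|-r).
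\]
Thus (1) implies (2), by Proposition~\ref{prop:tail}. By Proposition~\ref{prop:compare}, (2) implies (3).

Assume (3), so that $\lambda_R=\inf_{|x|\geq R}\sigma_N(B(x,r))$ tends to infinity with $R$. For $f\in\Uc$,
\[
A_r\big(\one_{G\setminus B_{R+r}}|f|^2\big)(x)\leq\lambda_R^{-1}A_r\big(|\nabla f|^2+V|f|^2\big)(x)\qquad(x\in G).
\]
Indeed, the left-hand side vanishes if $|x|<R$, and otherwise the inequality follows from the definition of $\sigma_N$. Integrating in $x$ and using~\eqref{eq:mass}, we find $\tau(R+r)\leq\lambda_R^{-1}$. Proposition~\ref{prop:tail} gives (1).
\end{proof}

\begin{remark}
With $s=(1-t)r$, the gradient term in~\eqref{eq:layer} has a coefficient $O((1-t)^2)$ as $t\to1^-$. This is the rate known for small Riemannian balls~\cite[Lemma 2.8]{KS}. The corresponding inequality in~\cite[Lemma 4.4]{BC} has a specific constant in front of the first term and no rate in the second, and the extension of the quadratic rate is left open there.
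\end{remark}

\subsection{Potentials with large superlevel sets}
The following sufficient condition serves for both of the remaining sections.

\begin{proposition}\label{prop:thick}
Suppose that there are $c,s_0>0$ with the following property: for all $s\in(0,s_0]$ and $M>0$ there is $R>0$ such that
\[
\mu\big(\{V\geq M\}\cap B(y,s)\big)\geq c\,v(s)\qquad\text{whenever }|y|\geq R .
\]
Then $H_V$ has purely discrete spectrum.
\end{proposition}

\begin{proof}
Take $s\leq\min(1,s_0)$, $M>0$, a corresponding $R$, and $f\in\Uc$. If $V(z)\geq M$, then
\[
|f(y)|^2\leq2|f(z)-f(y)|^2+2M^{-1}V(z)|f(z)|^2 .
\]
For $|y|\geq R$, integration over $z\in\{V\geq M\}\cap B(y,s)$ gives
\[
c|f(y)|^2\leq2\fint_{B(y,s)}|f(z)-f(y)|^2\,\dd\mu(z)+2M^{-1}A_s(V|f|^2)(y).
\]
Integrating in $y$, we deduce from Lemma~\ref{lem:transl} and~\eqref{eq:mass} that $c\,\tau(R)\leq Cs^2+2/M$. Since $s$ may be small and $M$ large, Proposition~\ref{prop:tail} applies.
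\end{proof}

Taking $c=1/2$ and $s_0=r$, we recover~\cite[Proposition 4.6]{BC}.

\begin{corollary}\label{cor:thin}
Let $r>0$. If $\mu(\{V\leq M\}\cap B(x,r))\to0$ as $x\to\infty$ for every $M>0$, then $H_V$ has purely discrete spectrum.
\end{corollary}

\section{Polynomial potentials}\label{sec:pol}

For $X\in\gf$, let $X^Rp(y)=\frac{\dd}{\dd t}\big|_{t=0}\,p(\exp(tX)y)$ be the associated right-invariant vector field.

\begin{definition}
For $m,n\geq1$, let $\Pc_m$ be the space of maps $p\colon G\to\R^n$ of class $C^m$ such that $(X^R)^mp=0$ for all $X\in\gf$. The elements of the spaces $\Pc_m$ are called $\gf$-polynomials.
\end{definition}

Every Leibman polynomial, that is, every map annihilated by all products of a fixed number of right-invariant vector fields, is a $\gf$-polynomial. The first assertion of the next lemma is contained in~\cite{ALD}.

\begin{lemma}\label{lem:pol}
The space $\Pc_m$ is finite dimensional and consists of analytic maps. The formula $\pi(x)p=p(x^{-1}\,\cdot\,)$ defines a continuous representation of $G$ on $\Pc_m$, and $\dd\pi(X)=-X^R$ is nilpotent for every $X\in\gf$.
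\end{lemma}

\begin{proof}
For $p\in\Pc_m$ and $y\in G$, Taylor's formula shows that
\[
p(\exp(X)y)=\sum_{j<m}\frac{(X^R)^jp(y)}{j!}
\]
is a polynomial in $X\in\gf$ of degree less than $m$. Hence $p$ is analytic. As $G$ is connected, $p$ is then determined by the polynomial $p\circ\exp$, so $\dim\Pc_m<\infty$. The identity $x\exp(tX)y=\exp(t\,\mathrm{Ad}_xX)xy$ shows that $\Pc_m$ is invariant under left translations. Convergence in $\Pc_m$ is pointwise convergence, so $\pi$ is continuous and $\dd\pi(X)=-X^R$. By definition, $\dd\pi(X)^m=0$.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $\pi$ be a continuous representation of $G$ on a finite-dimensional real normed space $W$, with $\dd\pi(X)$ nilpotent for all $X\in\gf$. Then the stabilizer $S$ of any $p\in W$ is connected. If $S$ is compact, then $\|\pi(x)p\|\to\infty$ as $x\to\infty$.
\end{lemma}

\begin{proof}
By Engel's theorem there is a flag $W=W_0\supset\dots\supset W_N=\{0\}$ with one-dimensional quotients such that $\dd\pi(\gf)W_i\subseteq W_{i+1}$. Since $G$ is connected, it preserves the flag and acts trivially on each $W_i/W_{i+1}$. Consider the closed subgroups
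\[
G_i=\{x\in G\colon\pi(x)p-p\in W_i\},\qquad G_0=G,\quad G_N=S .
\]
Fix $M>0$ and let $Z=\{x\colon\|\pi(x)p\|\leq M\}$. We show by induction that $G_i$ is connected and that $Z\subseteq K_iG_i$ for some compact $K_i\subseteq G$. The case $i=N$ proves the lemma, and the case $i=0$ is trivial.

Assume the claim for $i$. For $x\in G_i$, let $\theta(x)$ be the class of $\pi(x)p-p$ in $W_i/W_{i+1}\cong\R$. Because
\[
\pi(xy)p-p=(\pi(x)p-p)+\pi(x)(\pi(y)p-p),
\]
$\theta$ is a continuous homomorphism, and its kernel is $G_{i+1}$. If $\theta=0$, then $G_{i+1}=G_i$ and we are done. Otherwise, as $G_i$ is connected, its Lie algebra contains an $X$ with $\theta(\exp tX)=t$. Then $(t,y)\mapsto\exp(tX)y$ is a homeomorphism of $\R\times G_{i+1}$ onto $G_i$, so $G_{i+1}$ is connected.

Write $x\in Z$ as $x=kx'$ with $k\in K_i$ and $x'\in G_i$. The vectors $\pi(x')p=\pi(k^{-1})\pi(x)p$ stay in a bounded set, so $|\theta(x')|\leq T$ for some $T$ independent of $x$. Thus $Z\subseteq K_i\exp([-T,T]X)\,G_{i+1}$, as required.
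\end{proof}

The next theorem contains both~\cite[Theorem 5.3]{BC} and~\cite[Proposition 5.6]{BC}. Recall that $G$ is exponential if $\exp\colon\gf\to G$ is a diffeomorphism. For non-exponential groups only, we use the Cartan--Malcev--Iwasawa theorem~\cite[Theorem 6]{Iwasawa}: a connected Lie group $S$ has a compact subgroup $K$, and elements $Y_1,\dots,Y_\ell$ in its Lie algebra, such that
\[
(t,k)\mapsto\exp(t_1Y_1)\cdots\exp(t_\ell Y_\ell)\,k
\]
is a homeomorphism of $\R^\ell\times K$ onto $S$. In particular, if $S$ is noncompact, then $\ell\geq1$ and $t\mapsto\exp(tY_1)$ is proper.

\begin{theorem}\label{thm:pol}
Let $V=F\circ p$, where $p\colon G\to\R^n$ is a $\gf$-polynomial and $F\colon\R^n\to\R$ is continuous and proper. Then $H_V$ has purely discrete spectrum if and only if $X^Rp\neq0$ for every $X\in\gf$ such that $t\mapsto\exp(tX)$ is proper. If $G$ is exponential, this holds if and only if $X^Rp\neq0$ for every non-zero $X\in\gf$.
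\end{theorem}

\begin{proof}
Let $p\in\Pc_m$, fix a norm on $\Pc_m$, and put $S=\{x\in G\colon p(x\,\cdot\,)=p\}$. We first show that the spectrum is purely discrete exactly when $S$ is compact.

The function $x\mapsto\sigma_D(B(x,1))$ is constant on the closed subgroup $S$. So if $S$ is noncompact, the spectrum is not purely discrete, by Theorem~\ref{thm:main}.

Suppose that $S$ is compact, and let $x_k\to\infty$. By Lemmas~\ref{lem:pol} and~\ref{lem:orbit}, the translates $p_k=p(x_k\,\cdot\,)$ satisfy $\|p_k\|\to\infty$. Along a subsequence, $p_k/\|p_k\|$ converges to a non-zero $q\in\Pc_m$. Being analytic, $q$ is non-zero almost everywhere. Hence $|p_k(y)|\to\infty$ for almost every $y$, and so $V(x_ky)\to\infty$, because $F$ is proper and $V\geq1$. By dominated convergence, $\mu(\{V\leq M\}\cap B(x_k,1))\to0$ along the subsequence, for every $M$. The sequence $(x_k)$ was arbitrary, so Corollary~\ref{cor:thin} shows that the spectrum is purely discrete.

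Finally, $S$ is connected by Lemma~\ref{lem:orbit}, and its Lie algebra is $\{X\in\gf\colon X^Rp=0\}$. If $G$ is exponential, all non-trivial one-parameter subgroups are proper, so $S$ is compact if and only if this algebra is zero. In general, by the Cartan--Malcev--Iwasawa theorem, $S$ is compact if and only if none of its one-parameter subgroups is proper.
\end{proof}

\section{Muckenhoupt potentials}\label{sec:muck}

We use the local $A_\infty$ class of~\cite{BC}, and write $I_r(x)=\int_{B(x,r)}V\,\dd\mu$.

\begin{definition}
We say that $V\in A_{\infty,\loc}$ if there are $s_0,\delta,c>0$ such that
\begin{equation}\label{eq:Ainfty}
\mu\big(\{z\in B(y,s)\colon V(z)\geq\delta I_s(y)/v(s)\}\big)\geq c\,v(s)\qquad(y\in G,\ 0<s\leq s_0).
\end{equation}
\end{definition}

One may assume $\delta\leq1$, and then~\eqref{eq:Ainfty} is preserved when a positive constant is added to $V$. So the normalization $V\geq1$ is no restriction. By Chebyshev's inequality, the class contains the local $A_p$ weights, $1\leq p<\infty$.

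\begin{lemma}\label{lem:harnack}
Assume~\eqref{eq:Ainfty}. For all $r>0$ and $s\in(0,s_0]$, the ratio $I_r/I_s$ is bounded on $G$.
\end{lemma}

\begin{proof}
Since balls are open, there is $\eps\in(0,s)$ with $v(s)-v(s-\eps)\leq c\,v(s)/2$. Then the set in~\eqref{eq:Ainfty} meets $B(y,s-\eps)$ in measure at least $c\,v(s)/2$. If $d(x,y)<\eps$, this ball lies in $B(x,s)$, whence
\[
I_s(x)\geq\frac{c\delta}{2}\,I_s(y).
\]
Fix an integer $N>r/\eps$. Subdividing a horizontal curve into $N$ arcs of equal length, we get $I_s(y)\leq(2/c\delta)^NI_s(x)$ for all $y\in B(x,r)$. Finally, $B_r$ is covered by finitely many, say $L$, balls of radius $s$ centred in $B_r$. Translating this cover by $x$ gives $I_r(x)\leq L(2/c\delta)^NI_s(x)$.
\end{proof}

We conclude with~\cite[Theorem 6.6]{BC}, in the form without a doubling hypothesis given in~\cite[Appendix]{Nicola}.

\begin{theorem}\label{thm:muck}
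Let $V\in A_{\infty,\loc}$ and $r>0$. Then $H_V$ has purely discrete spectrum if and only if $\int_{B(x,r)}V\,\dd\mu\to\infty$ as $x\to\infty$.
\end{theorem}

\begin{proof}
Fix $\psi\in C_c^\infty(B_r)$ with $\|\psi\|_2=1$. Testing on $\psi(x^{-1}\,\cdot\,)$ gives
\[
\sigma_D(B(x,r))\leq\|\nabla\psi\|_2^2+\|\psi\|_\infty^2\,I_r(x),
\]
so the condition is necessary by Theorem~\ref{thm:main}. Conversely, suppose that $I_r(x)\to\infty$. By Lemma~\ref{lem:harnack}, $I_s(y)\to\infty$ as $y\to\infty$ for every $s\in(0,s_0]$. Given such an $s$ and $M>0$, we thus have $\delta I_s(y)/v(s)\geq M$ for large $|y|$, and~\eqref{eq:Ainfty} yields the hypothesis of Proposition~\ref{prop:thick}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} A.~Agrachev, D.~Barilari and U.~Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.

\bibitem{ALD} G.~Antonelli and E.~Le Donne, \emph{Polynomial and horizontally polynomial functions on Lie groups}, Ann. Mat. Pura Appl. \textbf{201} (2022), 2063--2100.

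\bibitem{BC} T.~Bruno and M.~Calzi, \emph{Schr\"odinger operators on Lie groups with purely discrete spectrum}, arXiv:2108.01953 (2021). Statement numbers refer to this preprint.

\bibitem{Dallara} G.~M.~Dall'Ara, \emph{Discreteness of the spectrum of Schr\"odinger operators with non-negative matrix-valued potentials}, J. Funct. Anal. \textbf{268} (2015), 3649--3679.

\bibitem{Fefferman} C.~Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. \textbf{9} (1983), 129--206.

\bibitem{HK} P.~Haj\l asz and P.~Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. \textbf{145} (2000), no.~688.

\bibitem{Iwasawa} K.~Iwasawa, \emph{On some types of topological groups}, Ann. of Math. \textbf{50} (1949), 507--558.

\bibitem{Jerison} D.~Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. \textbf{53} (1986), 503--523.

\bibitem{KS} V.~Kondratiev and M.~Shubin, \emph{Discreteness of spectrum for the Schr\"odinger operators on manifolds of bounded geometry}, Oper. Theory Adv. Appl. \textbf{110}, Birkh\"auser, 1999, 185--226.

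\bibitem{LY} \emph{Li--Yau inequalities on Dirichlet spaces}, preprint, arXiv:2612.09973 (2026).

\bibitem{MP} G.~Metafune and D.~Pallara, \emph{Discreteness of the spectrum for some differential operators with unbounded coefficients in $\R^n$}, Rend. Lincei Mat. Appl. \textbf{11} (2000), 9--19.

\bibitem{Mol} A.~M.~Mol\v{c}anov, \emph{On conditions for discreteness of the spectrum of self-adjoint differential equations of the second order}, Trudy Moskov. Mat. Ob\v{s}\v{c}. \textbf{2} (1953), 169--199.

\bibitem{NSW} A.~Nagel, E.~M.~Stein and S.~Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. \textbf{155} (1985), 103--147.

\bibitem{Nicola} F.~Nicola, \emph{The Fefferman--Phong uncertainty principle for representations of Lie groups and applications}, arXiv:2402.03250 (2024).

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

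\bibitem{Rosenlicht} M.~Rosenlicht, \emph{On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{101} (1961), 211--223.

\bibitem{Var} N.~Th.~Varopoulos, \emph{Fonctions harmoniques sur les groupes de Lie}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{304} (1987), 519--521.

\end{thebibliography}

\end{document}
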